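\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Necessarily Light Leptoquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horizontal symmetries can make the couplings of a light first generation leptoquark natural. In the original supersymmetric model, however, baryon number and three lepton numbers are imposed and the leptoquark mass is set by hand. We show that all of these inputs can be dropped when the horizontal symmetry is gauged. If one pair of colour triplets cancels its anomalies, only two representations are possible, both of them leptoquarks, and their supersymmetric mass obeys $M/\mu\sim\det Y^e/\det Y^d$. The leptoquark is then as light as the higgsino. We give an explicit $U(1)\times U(1)$ model in which every anomaly cancels and no global symmetry is imposed. It has the observed fermion hierarchies, Dirac neutrinos with large mixing and an exactly stable proton. Its leptoquark couples chirally to the first generation, with a relative muon coupling below about $10^{-6}$.
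\end{abstract}

\section{Introduction}

A TeV scale leptoquark can have a sizeable coupling to the first generation only if nearly all its other couplings are tiny. Baver and Leurer \cite{BL} showed that supersymmetry and a horizontal symmetry \cite{FN,LNS} can make the couplings chiral, and diagonal in the quark sector. Their model needs three further inputs. Baryon number is imposed. The three lepton numbers are imposed, which excludes neutrino oscillations. The supersymmetric mass of the leptoquark is unprotected, and is chosen to be small. They suggested that horizontal symmetries alone might be able to replace the conservation laws.

Parts of this problem have been solved since. Horizontal protection was extended to the lepton sector in \cite{GN}, and later in \cite{VH}. Gauged lepton flavour symmetries can forbid diquark couplings and select one lepton generation \cite{DKN}. The strongest result of this kind is that of Davighi, Greljo and Thomsen \cite{DGT}, where a residual discrete gauge symmetry makes the proton exactly stable. There the quark charges are universal, so the quark couplings of the leptoquark are arbitrary. The fermion hierarchies and the leptoquark mass are left unexplained.

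A separate line of work relates the anomalies of a horizontal symmetry to the determinants of the mass matrices \cite{anom}. With one flavon and the minimal supersymmetric spectrum, a non-anomalous $U(1)$ requires a massless up quark \cite{MNR}. Additional chiral matter avoids this conclusion \cite{ST,BDP}. In particular, Savoy and Thormeier \cite{ST} argued, for a single $U(1)$ broken at a low scale, that the new states may lie near the higgsino mass $\mu$. That idea is our starting point.

We obtain two results. The first is a set of sum rules, valid for any number of $U(1)$ factors. They single out the leptoquark of \cite{BL} as one of only two colour triplets that can cancel the anomalies, and they fix its mass and the suppression of its nonchiral coupling. The second is a model with the charged spectrum of \cite{BL} and none of its three extra inputs. We know of no earlier model in which one anomaly-free horizontal symmetry accounts for the leptoquark mass, suppresses all its unwanted couplings and generates the fermion masses.

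Section 2 lists the terms that must be suppressed and states our assumptions. The sum rules are derived in section 3. Section 4 presents the model, section 5 its leptoquark couplings, and section 6 the comparison with experiment. Section 7 is a summary.

\section{The unwanted terms}

Consider the chiral multiplets $S\sim(\bar3,1)_{1/3}$ and $S'\sim(3,1)_{-1/3}$, with
\begin{equation}
W\supset MSS'+(G_L)_{ij}L_iQ_jS+(G_R)_{ij}E^c_iU^c_jS'+\mu\,\Phi_u\Phi_d .
\end{equation}
We want $g\equiv(G_L)_{11}$ to be unsuppressed. Four kinds of terms are then dangerous.

\noindent(i) The diquark couplings $QQS'$ and $U^cD^cS$, the $R$-parity violating terms and their higher dimensional analogues induce proton decay.

\noindent(ii) The other entries of $G_L$ induce $K\to\pi\nu\bar\nu$ and $\mu\to e$ conversion. The latter is the harder problem, since the symmetry must separate $L_1$ from $L_2$ while the neutrinos mix strongly.

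\noindent(iii) The couplings $G_R$, together with $S$--$S'$ mixing, contribute to $\pi\to e\nu$ and to the electron electric dipole moment.

\noindent(iv) The mass $M$ is naturally of the order of the cutoff.

Some bounds remain even when all these terms are under control \cite{Leurer,CMS}. The coupling $g$ itself contributes to $\pi\to e\nu$. Because of the Cabibbo angle, it also changes flavour in at least one quark sector.

We work under the following assumptions.

\noindent(a) The theory is globally supersymmetric, with the standard gauge group times a horizontal $U(1)^k$. Anomalies cancel among the fields below a cutoff $\Lambda$, without a Green--Schwarz mechanism.

\noindent(b) Fayet--Iliopoulos terms give vacuum values to $k$ singlet flavons $\theta_a$ with linearly independent charges. We choose the basis in which $\theta_a$ has charge $-1$ under the $a$th $U(1)$ and zero under the others. We set $\eps_a=\langle\theta_a\rangle/\Lambda<1$.

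\noindent(c) Every allowed term is present, with a coefficient of order one in units of $\Lambda$.

\noindent(d) The fields with standard gauge charges are those of the minimal supersymmetric model and one conjugate pair of colour triplets. The triplets have quark-like electric charges, that is, charges in $\frac23+\mathbb Z$.

We write $[X]$ for the vector of horizontal charges of $X$, and $\eps^n=\prod_a\eps_a^{n_a}$. The selection rules are the usual ones \cite{LNS}. A superpotential term of charge $n$ is of order $\eps^n$ if all the $n_a$ are non-negative integers, and vanishes otherwise. A K\"ahler term of charge $n$ is of order $\prod_a\eps_a^{|n_a|}$ if all the $n_a$ are integers, and vanishes otherwise. The sign $\sim$ denotes equality up to order one coefficients and wave function factors.

\section{The sum rules}

Let the extra pair be $(3,d)_Y$ and its conjugate, with weak isospin $j$ and $d=2j+1$. Let $s$ be the total horizontal charge of the pair, and let $h=[\Phi_u\Phi_d]$. All six terms in the determinant of a Yukawa matrix have the same charge. These charges are
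\begin{equation}
n_u=\sum_i[Q_iU^c_i\Phi_u],\qquad n_d=\sum_i[Q_iD^c_i\Phi_d],\qquad n_e=\sum_i[L_iE^c_i\Phi_d].
\end{equation}
We require the three determinants, $\mu$ and the mass $M$ of the pair to be nonzero in the superpotential. Then
\begin{equation}
\det Y^f\sim\eps^{n_f},\qquad \mu\sim\Lambda\eps^h,\qquad M\sim\Lambda\eps^s ,
\end{equation}
and $s$ has no negative component.

We need one experimental input. The ratio $\det Y^e/\det Y^d=m_em_\mu m_\tau/m_dm_sm_b$ is about $0.2$ at the weak scale and of order one at high scales. The product $\det Y^u\det Y^e$ is below $10^{-13}$ for any perturbative $\tan\beta$. Hence
\begin{equation}
\eps^{\,n_u-2n_d+3n_e}\sim\det Y^u\det Y^e\left(\frac{\det Y^e}{\det Y^d}\right)^2\ll1 .
\label{input}
\end{equation}

Our first result is the following. \emph{Under (a)--(d), the pair must be $(3,1)_{-1/3}$ or $(3,2)_{1/6}$ together with its conjugate. In both cases}
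\begin{equation}
\frac M\mu\sim\frac{\det Y^e}{\det Y^d}\;.
\label{rule1}
\end{equation}
\emph{The cutoff is also fixed:}
\begin{equation}
\frac{\mu^2}{\Lambda^2}\sim\det Y^u\det Y^e\quad(d=1),\qquad
\frac\mu\Lambda\sim\frac{\det Y^u(\det Y^e)^2}{\det Y^d}\quad(d=2).
\label{rule2}
\end{equation}

To prove this, we write the anomalies of the horizontal group with $SU(3)^2$, $SU(2)^2$ and $U(1)_Y^2$:
\begin{align}
A_3&=\sum_i\big(2[Q_i]+[U^c_i]+[D^c_i]\big)+d\,s,\nonumber\\
A_2&=\sum_i\big(3[Q_i]+[L_i]\big)+h+2d\,j(j+1)\,s,\\
A_Y&=\sum_i\big([Q_i]+8[U^c_i]+2[D^c_i]+3[L_i]+6[E^c_i]\big)+3h+18\,d\,Y^2s .\nonumber
\end{align}
Two combinations involve only the charges defined above:
\begin{equation}
A_3=n_u+n_d-3h+d\,s,\qquad
\tfrac16(A_Y+3A_2-8A_3)=n_e-n_d+h-c\,s ,
\label{two}
\end{equation}
where $c=d\,[\frac43-3Y^2-j(j+1)]$. Both must vanish. Eliminating $h$ gives
\begin{equation}
3d\,\big[1-3Y^2-j(j+1)\big]\,s=n_u-2n_d+3n_e .
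\label{master}
\end{equation}
Since $\eps^s\le1$, equations (\ref{input}) and (\ref{master}) are compatible only if $s\neq0$ and
\begin{equation}
3Y^2+j(j+1)<1 .
\end{equation}
This excludes $j\ge1$. For $j=0$ we have $Y\in\frac23+\mathbb Z$ and $Y^2<\frac13$, so $Y=-\frac13$. For $j=\frac12$ we have $Y\in\frac16+\mathbb Z$ and $Y^2<\frac1{12}$, so $Y=\frac16$.

In both cases $c=1$, and the vanishing of (\ref{two}) becomes
\begin{equation}
s-h=n_e-n_d,\qquad (3-d)\,h=n_u+n_d+d\,(n_e-n_d).
\label{exact}
\end{equation}
Raising $\eps$ to these powers gives (\ref{rule1}) and (\ref{rule2}), which completes the proof.

The two solutions are the leptoquarks usually called $S_1$ and $\tilde R_2$. The other three scalar leptoquark representations cannot have a supersymmetric mass under our assumptions. The pair cannot be omitted or made heavy either: $s=0$ contradicts (\ref{master}), which is the obstruction found in \cite{anom,MNR}.

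From now on we take $d=1$. The sum rules then also control the nonchiral coupling, because
\begin{equation}
[L_1Q_1S]+[E^c_1U^c_1S']=[L_1E^c_1\Phi_d]+[Q_1U^c_1\Phi_u]+n_e-n_d .
\end{equation}
If $Y^e_{11}$ and $Y^u_{11}$ are allowed, the product $(G_L)_{11}(G_R)_{11}$ therefore either vanishes or satisfies
\begin{equation}
(G_L)_{11}(G_R)_{11}\sim Y^e_{11}Y^u_{11}\,\frac{\det Y^e}{\det Y^d}\;.
\label{rule3}
\end{equation}
This suppression requires no further choice of charges.

\section{A model}

The sum rules are only necessary conditions. We now give a model that cancels all the remaining anomalies and suppresses the terms (i)--(iii).

We take $k=2$ and $\eps_1=\eps_2=\lambda=0.2$. Besides the flavons, the singlets are three right-handed neutrinos $N^c_i$ and five heavy pairs $\chi_r,\chi'_r$. For all fields except the $\chi$'s the horizontal charge is
\begin{equation}
H=\hat H+\left(\tfrac{53}3,\,1\right)\cB+\left(-22,\,-\tfrac{13}3\right)\cL ,
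\label{H}
\end{equation}
with the integer vectors $\hat H$ of table 1. Here $\cB$ and $\cL$ are the usual baryon and lepton numbers, with $(\cB,\cL)=(\frac13,1)$ for $S'$ and the opposite for $S$. They are only labels, and their conservation is not assumed. For a term that conserves both, the charge can be read from $\hat H$ alone.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c||l|c|c|}\hline
 &$\hat H$&$(a,b)$& &$\hat H$&$(a,b)$\\\hline
$Q_1$&$(3,0)$&$(80,1)$&$L_1$&$(3,-4)$&$(-171,-25)$\\
$Q_2$&$(0,2)$&$(53,7)$&$L_2$&$(-3,3)$&$(-225,-4)$\\
$Q_3$&$(0,0)$&$(53,1)$&$L_3$&$(0,0)$&$(-198,-13)$\\
$U^c_1$&$(0,4)$&$(-53,11)$&$E^c_1$&$(-2,-1)$&$(180,10)$\\
$U^c_2$&$(0,2)$&$(-53,5)$&$E^c_2$&$(-1,-6)$&$(189,-5)$\\
$U^c_3$&$(0,0)$&$(-53,-1)$&$E^c_3$&$(-4,-5)$&$(162,-2)$\\
$D^c_1$&$(-5,-3)$&$(-98,-10)$&$N^c_{1,2,3}$&$(-1,1)$&$(189,16)$\\
$D^c_2$&$(-3,-6)$&$(-80,-19)$&$S$&$(-6,4)$&$(91,24)$\\
$D^c_3$&$(-4,-5)$&$(-89,-16)$&$S'$&$(12,0)$&$(-37,-12)$\\
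$\Phi_u$&$(0,0)$&$(0,0)$&$\theta_1$&$(-1,0)$&$(-9,0)$\\
$\Phi_d$&$(4,5)$&$(36,15)$&$\theta_2$&$(0,-1)$&$(0,-3)$\\\hline
\end{tabular}
\caption{\it The horizontal charges. The integers $(a,b)=(9H_1,3H_2)$ follow from (\ref{H}).}
\end{table}

The heavy singlets have the following values of $(a,b)$:
\begin{equation}
\begin{array}{c|ccccc}
r&1&2&3&4&5\\\hline
\chi_r&(582,115)&(336,-20)&(6,46)&(-21,31)&(222,13)\\
\chi'_r&(-573,-115)&(-327,20)&(3,-46)&(21,-28)&(-222,-10)
\end{array}
\end{equation}
The terms $\theta_1\chi_r\chi'_r$ for $r=1,2,3$ and $\theta_2\chi_r\chi'_r$ for $r=4,5$ give them masses of order $\lambda\Lambda$.

\paragraph{Anomalies.}
Table 2 lists the sums of charges that are needed. In the order of its rows, the weights are
\begin{equation}
\begin{array}{lll}
SU(3)^2H: &(2,1,1,0,0,0,1,1)&\text{linear sums},\\
SU(2)^2H: &(3,0,0,1,0,1,0,0)&\text{linear sums},\\
Y^2H: &(1,8,2,3,6,3,2,2)&\text{linear sums},\\
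YH^2: &(1,-2,1,-1,1,-1,1,-1)&\text{quadratic sums},\\
\text{gravity and }H^3: &(6,3,3,2,1,2,3,3,1,1,1)&\text{linear and cubic sums}.
\end{array}
\end{equation}
All fifteen weighted sums vanish. For example, the $YH_1^2$ anomaly is
\[
12018-16854+23925-119070+94365-1296+8281-1369=0 .
\]
The $\cB$ and $\cL$ terms in (\ref{H}) serve to cancel the $SU(2)^2H$ and $YH^2$ anomalies, as in \cite{MNR}.

\begin{table}[ht]
\centering\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|rr|rrr|rrrr|}\hline
&$a$&$b$&$a^2$&$ab$&$b^2$&$a^3$&$a^2b$&$ab^2$&$b^3$\\\hline
$Q$&186&9&12018&504&51&809754&28872&2730&345\\
$U^c$&$-159$&15&8427&$-795$&147&$-446631$&42135&$-7791$&1455\\
$D^c$&$-267$&$-45$&23925&3924&717&$-2158161$&$-344376$&$-61464$&$-11955$\\
$L$&$-594$&$-42$&119070&7749&810&$-24153228$&$-1443177$&$-143937$&$-17886$\\
$E^c$&531&3&94365&531&129&16834797&92907&23373&867\\
$\Phi_d$&36&15&1296&540&225&46656&19440&8100&3375\\
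$S$&91&24&8281&2184&576&753571&198744&52416&13824\\
$S'$&$-37$&$-12$&1369&444&144&$-50653$&$-16428$&$-5328$&$-1728$\\
$N^c$&567&48&&&&20253807&1714608&145152&12288\\
$\theta$&$-9$&$-3$&&&&$-729$&0&0&$-27$\\
$\chi,\chi'$&27&6&&&&11972367&1226502&153270&9036\\\hline
\end{tabular}
\caption{\it Sums over the multiplets of each type, without colour or isospin factors. The quadratic sums of the singlets enter no anomaly.}
\end{table}

\paragraph{The vacuum.}
No product of flavons is invariant. Every $N^c$ and $\chi$ has a non-integer charge, so none of them has a tadpole. Each superpotential term therefore contains at least two fields other than flavons. The configuration in which only the $\theta_a$ are nonzero, and cancel the Fayet--Iliopoulos terms, is then a supersymmetric vacuum. Both flavon multiplets are eaten, so there is no Goldstone boson.

We assume that the soft terms are flavour blind and arise well below $\lambda\Lambda$, as in low scale gauge mediation. We also assume that they give vacuum values only to the Higgs doublets.

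\paragraph{Baryon and lepton number.}
The gauge transformations $e^{2\pi iH_1}$ and $e^{2\pi iH_2}$ leave the flavons and the Higgs doublets invariant, so they are never broken. A colour singlet made of light fields has integer $\cB$. By (\ref{H}), the two transformations act on it as $e^{4\pi i\cB/3}$ and $e^{-2\pi i\cL/3}$. To all orders,
\begin{equation}
\Delta\cB\equiv0\pmod 3,\qquad \Delta\cL\equiv0\pmod 3 .
\label{tri}
\end{equation}
The proton is thus exactly stable. There are no diquark couplings, no Majorana neutrino masses, and no $L$--$\Phi_d$ or $D^c$--$S$ mixings. The $\chi$'s have non-integer $H_1$ and so do not mix with the neutrinos.

The first rule in (\ref{tri}) is the baryon triality of \cite{IR}. It was obtained as a remnant of a flavour symmetry in \cite{DLMT,DGT}.

\paragraph{Charged fermions.}
Table 1 gives
\begin{equation}
Y^u\sim\begin{pmatrix}\lambda^7&\lambda^5&\lambda^3\\ \lambda^6&\lambda^4&\lambda^2\\ \lambda^4&\lambda^2&1\end{pmatrix},\quad
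Y^d\sim\begin{pmatrix}\lambda^4&0&\lambda^3\\ 0&\lambda^2&\lambda^2\\ 0&0&1\end{pmatrix},\quad
Y^e\sim\begin{pmatrix}\lambda^5&0&0\\ 0&\lambda^2&0\\ \lambda^6&0&1\end{pmatrix}.
\label{Y}
\end{equation}
The eigenvalues are of the order of the diagonal entries, and reproduce the observed hierarchies for $\tan\beta\sim m_t/m_b$. The mixings are $|V_{us}|\sim\lambda$, $|V_{cb}|\sim\lambda^2$ and $|V_{ub}|\sim\lambda^3$. The zeros in $Y^d$ are those of the alignment models \cite{NS,NR}, which were also used in \cite{BL}.

We have $n_u=(3,8)$, $n_d=(3,3)$, $n_e=(5,2)$, $h=(4,5)$ and $s=(6,4)$, in agreement with (\ref{exact}). Thus
\begin{equation}
\mu\sim\lambda^9\Lambda,\qquad M\sim\lambda^{10}\Lambda\sim\lambda\mu .
\end{equation}
For $\mu$ of several TeV, $M$ is in the TeV range and $\Lambda\sim10^{10}$ GeV.

\paragraph{Neutrinos.}
The terms $L_iN^c_j\Phi_u$ have charges $(2,-3)$, $(-4,4)$ and $(-1,1)$ for $i=1,2,3$, so they all vanish. The K\"ahler terms $L_iN^c_j\Phi_d^\dagger/\Lambda$ are allowed, with charges $(-2,-8)$, $(-8,-1)$ and $(-5,-4)$. A shift of $\Phi_d$ removes them and turns the $\mu$ term into a neutrino Yukawa coupling, a mechanism known from \cite{Dirac}. We find
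\begin{equation}
Y^\nu\sim\frac\mu\Lambda\,\lambda^9\begin{pmatrix}\lambda&\lambda&\lambda\\1&1&1\\1&1&1\end{pmatrix},\qquad
\frac\mu\Lambda\,\lambda^9\langle\Phi_u\rangle\sim\lambda^{18}\times174\ \text{GeV}\approx0.05\ \text{eV}.
\end{equation}
For normal ordering with a light $\nu_1$, the rows of the observed mass matrix have norms of about $0.009$, $0.036$ and $0.035$ eV, which fit this pattern. We obtain $\theta_{23}\sim1$ and $\theta_{13}\sim\lambda$. As usual for this pattern, the solar splitting and the large $\theta_{12}$ together need one cancellation of order $\lambda$ between the last two rows.

Supersymmetry breaking could add a term of order $\lambda^2m_{3/2}/\Lambda$ to $Y^\nu$. We assume $m_{3/2}\lesssim\lambda^7\mu$, as is natural in low scale mediation.

\section{The leptoquark couplings}

We first find the superpotential couplings, then pass to the mass basis, and finally bound the corrections.

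The terms $L_iS$ have $\hat H=(-3,0)$, $(-9,7)$ and $(-6,4)$. No $Q_j$ has a first charge above $3$, so only $L_1Q_1S$ is allowed, and it is neutral. The terms $E^c_iS'$ have $\hat H=(10,-1)$, $(11,-6)$ and $(8,-5)$. No $U^c_j$ has a second charge above $4$, so only $i=1$ with $j=1,2$ is allowed.

The only other renormalizable Yukawa coupling of the leptoquarks that obeys (\ref{tri}) is $D^c_iN^cS'$. Its charges are $(6,-2)$, $(8,-5)$ and $(7,-4)$, so it vanishes. The complete result is
\begin{equation}
W\supset g\,L_1Q_1S+E^c_1\big(c_1\lambda^{13}U^c_1+c_2\lambda^{11}U^c_2\big)S' ,
\label{W}
\end{equation}
where $g$, $c_1$ and $c_2$ are unsuppressed. The $\lambda^{13}$ term is the one predicted by (\ref{rule3}).

The fields $L_1$ and $Q_1$ are not mass eigenstates, since the kinetic terms mix the generations. The redefinitions
\[
Q_3\to Q_3+O(\lambda^3)\,Q_1+O(\lambda^2)\,Q_2,\qquad E^c_3\to E^c_3+O(\lambda^6)\,E^c_1
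\]
make $Y^d$ and $Y^e$ diagonal. They are holomorphic and respect the charges, so they change neither (\ref{W}) nor the selection rules for the kinetic terms.

It remains to treat a diagonal Yukawa matrix $y={\rm diag}(y_1,y_2,y_3)$ with $y_1\ll y_2\ll y_3$. Let $Z$ be the kinetic matrix of the doublets $F_i$, and let $R$ be the transposed inverse of that of the singlets. Both are positive, with eigenvalues of order one, and both obey the K\"ahler selection rule. In units of the Higgs vacuum value, the mass eigenstates $f_n$ are given by
\begin{equation}
F_i=\sum_n\psi^{(n)}_if_n,\qquad yRy\,\psi^{(n)}=m_n^2Z\psi^{(n)},\qquad \psi^{(n)\dagger}Z\psi^{(n)}=1 ,
\label{eig}
\end{equation}
with $m_n\sim y_n$. The normalization gives $|\psi^{(n)}_j|\lesssim1$. The relation $\psi^\dagger yRy\,\psi=m_n^2$ gives $|\psi^{(n)}_j|\lesssim y_n/y_j$.

The first row of the eigenvalue equation reads
\begin{equation}
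(m_n^2Z_{11}-y_1^2R_{11})\,\psi_1^{(n)}=\sum_{j=2,3}\big(y_1R_{1j}y_j-m_n^2Z_{1j}\big)\psi^{(n)}_j .
\label{row}
\end{equation}
For $n=2,3$ the bracket on the left is of order $y_n^2$. Therefore
\begin{equation}
|\psi^{(n)}_1|\lesssim\sum_{j=2,3}\left[\frac{y_1}{y_n}\,|R_{1j}|\min\Big(1,\frac{y_j}{y_n}\Big)+|Z_{1j}|\min\Big(1,\frac{y_n}{y_j}\Big)\right].
\label{bound}
\end{equation}
The entries of $Z$ and $R$ follow from the charge differences in table 1. In the last line below, the roles of doublets and singlets are exchanged.
\begin{equation}
\begin{array}{c|c|cccc|cc}
F_1&(y_1,y_2,y_3)&Z_{12}&Z_{13}&R_{12}&R_{13}&\psi_1^{(2)}&\psi_1^{(3)}\\\hline
Q_1\ (\text{down})&(\lambda^4,\lambda^2,1)&\lambda^5&\lambda^3&\lambda^5&\lambda^3&\lambda^5&\lambda^3\\
L_1&(\lambda^5,\lambda^2,1)&\lambda^{13}&\lambda^7&\lambda^6&\lambda^6&\lambda^9&\lambda^7\\
E^c_1&(\lambda^5,\lambda^2,1)&\lambda^6&\lambda^6&\lambda^{13}&\lambda^7&\lambda^6&\lambda^6
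\end{array}
\end{equation}

The up components of $Q_1$ follow from the CKM matrix. The $U^c_j$ mix by angles $\lambda^2$, $\lambda^2$ and $\lambda^4$ in the $12$, $23$ and $13$ planes. With rows $e,\mu,\tau$ and columns ordered by quark mass, we obtain
\begin{equation}
G^d_L\lesssim g\begin{pmatrix}1\\\lambda^9\\\lambda^7\end{pmatrix}\!\begin{pmatrix}1&\lambda^5&\lambda^3\end{pmatrix},\qquad
G^u_L\lesssim g\begin{pmatrix}1\\\lambda^9\\\lambda^7\end{pmatrix}\!\begin{pmatrix}1&\lambda&\lambda^3\end{pmatrix},
\label{GL}
\end{equation}
\begin{equation}
G_R\lesssim\begin{pmatrix}1\\\lambda^6\\\lambda^6\end{pmatrix}\!\begin{pmatrix}\lambda^{13}&\lambda^{11}&\lambda^{13}\end{pmatrix}.
\label{GR}
\end{equation}

The mechanism that gave $Y^\nu$ also fills the other zeros. A K\"ahler term $XX'T^\dagger/\Lambda$, with $T$ a Higgs or leptoquark multiplet, gives a Yukawa coupling proportional to $\mu/\Lambda\sim\lambda^9$ or $M/\Lambda\sim\lambda^{10}$. Including the flavon factors from table 1, the largest contributions are
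\begin{equation}
\delta Y^u\sim\lambda^{11},\quad\delta Y^d\sim\lambda^{14},\quad\delta Y^e\sim\lambda^{12},\quad\delta G_L\sim\lambda^{19},\quad\delta G_R\sim\lambda^{15},
\end{equation}
and $\lambda^{16}$ for $D^cN^cS'$. The correction $\delta Y^e$ rotates $L_1$ by at most $\delta Y^e/y_\mu\sim\lambda^{10}$. Thus (\ref{GL}) and the first row of (\ref{GR}) are unchanged, and the other two rows of $G_R$ remain at or below $\lambda^{15}$.

The first rows of (\ref{GL}) agree with those of \cite{BL}. No horizontal symmetry can make the down quark entries smaller without a cancellation. The matrix $Y^uY^{u\dagger}$ is always an allowed correction to the kinetic term of $Q$, and by (\ref{row}) it shifts these entries by $|V_{td}V_{ts}|\sim\lambda^5$ and $|V_{td}|\sim\lambda^3$.

\section{Testing the model}

We now check whether the model is subject to any bound beyond the unavoidable ones. The numbers in this section are order of magnitude estimates. We denote the mass of the scalar leptoquark by $M_s$.

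We start with the bounds that remain, using the results collected in \cite{CMS}. The relative shift of the $\pi\to e\nu$ amplitude is $g^2/(4\sqrt2G_FM_s^2)$, and must be below $8\times10^{-4}$. The coefficient of the $D$--$\bar D$ mixing operator is
\[
\frac{g^4\sin^2\theta_C\cos^2\theta_C}{128\pi^2M_s^2}\,(1+F),
\]
and must be below $3\times10^{-7}\ {\rm TeV}^{-2}$. Here $F\sim1$ is the superpartner contribution computed in \cite{BL}. These conditions give
\begin{equation}
M_s/g\gtrsim4\ \text{TeV},\qquad M_s/g^2\gtrsim16\ \text{TeV}.
\label{remain}
\end{equation}
The same bounds apply to the model of \cite{BL}, and we do not improve on them. We take $M_s=2$ TeV and $g=0.3$, which satisfy (\ref{remain}), and go through the list of section 2.

\noindent(i) Proton decay is absent at all orders, by (\ref{tri}).

\noindent(ii) The $K\to\pi\nu\bar\nu$ amplitude for one neutrino flavour changes by $g^2\lambda^5/2M_s^2\approx4\times10^{-12}\ {\rm GeV}^{-2}$, a few percent of its standard value. For $\mu\to e$ conversion, the operator $(\bar e_L\gamma^\alpha\mu_L)(\bar u_L\gamma_\alpha u_L)$ has the coefficient $C\lesssim g^2\lambda^9/2M_s^2$. For gold, the overlap integrals are $V^{(p)}=0.097$ and $V^{(n)}=0.146$, and the capture rate is $\Gamma_c=8.6\times10^{-18}$ GeV \cite{KKO}. Then
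\begin{equation}
B(\mu\to e)=\frac{C^2m_\mu^5\,\big(2V^{(p)}+V^{(n)}\big)^2}{\Gamma_c}\lesssim10^{-17}.
\end{equation}
This is about five orders of magnitude below the limit $7\times10^{-13}$ \cite{SINDRUM}, although the neutrinos mix strongly.

\noindent(iii) The nonchiral contribution to $\pi\to e\nu$ is enhanced by about $10^4$ relative to the chiral one. It is also suppressed by $\lambda^{13}/g\approx3\times10^{-9}$, so it is negligible. The electric dipole moment is more sensitive. For maximal $S$--$S'$ mixing and phase, the dipole formula of \cite{BN} gives
\begin{equation}
|d_e|\lesssim e\sum_{q=c,t}\frac{m_q}{8\pi^2M_s^2}\left(\ln\frac{M_s^2}{m_q^2}-\frac74\right)\big|(G^u_L)_{eq}(G_R)_{eq}\big|\sim10^{-30}\,e\,\text{cm},
\end{equation}
dominated by the charm quark. This is below the limit $4.1\times10^{-30}\,e\,$cm \cite{JILA}, though not by a wide margin. The tree level scalar operator with up quarks has strength $g\lambda^{13}/2M_s^2\approx3\times10^{-17}\ {\rm GeV}^{-2}$, and its effect in the same experiment is a few times smaller.

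\noindent(iv) The mass $M$ is tied to $\mu$ by (\ref{rule1}). The scalar also receives a soft mass, as in \cite{BL}, so the whole multiplet lies at the superpartner scale.

Exchange of the horizontal gauge bosons and of the $\chi$'s is suppressed by the scale $\lambda\Lambda\sim10^9$ GeV and can be neglected.

The model has limitations. It relates $M$ to $\mu$ and $\mu$ to $\Lambda$, but it does not explain why $\mu$ is near the soft masses. The charges are large, so the horizontal gauge couplings must be of order $10^{-2}$ or less. The Fayet--Iliopoulos terms are inputs, as in \cite{MNR}, and in supergravity they would have to be field dependent \cite{KS}. As in \cite{BL}, the leptoquarks do not fill unified multiplets.

\section{Summary and outlook}

We showed that a gauged horizontal symmetry can require a light leptoquark as well as protect it. If one pair of colour triplets cancels the anomalies, it must be $S_1$ or $\tilde R_2$, and its supersymmetric mass is of order $\mu\det Y^e/\det Y^d$. We then gave a fully anomaly-free model that carries out the suggestion of \cite{BL}. Baryon and lepton number are not imposed, yet the proton is stable and the leptoquark couplings are chiral and diagonal. The same two flavons generate the charged fermion hierarchies and the neutrino masses.

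The model predicts a colour triplet fermion with a mass near that of the higgsino. It would be excluded by an observation of proton decay, neutron--antineutron oscillation or neutrinoless double beta decay. We have not constructed a model for the second solution, $\tilde R_2$. That leptoquark couples to right-handed quarks and so escapes both bounds in (\ref{remain}), and for it (\ref{rule2}) places the cutoff near the unification or Planck scale at large $\tan\beta$.

\end{document}
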